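\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{knowntheorem}{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\crcom}{\mathrm{CrCom}}
\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Z}{\mathbb{Z}}
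\newcommand{\I}{\mathbb{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Str}{\mathcal{S}}

\begin{document}
\title{A Sharp Homological Whitehead Theorem for Categories, Operads and Algebraic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong proved that strictification, from $(\infty,1)$-categories to strict $(\omega,1)$-categories, is conservative. We prove that for every functor, every cell presentation of its strictification lifts to a cell presentation of the functor, uniquely up to equivalence. Conservativity is the case of no cells. The same holds for $\infty$-operads. We then determine exactly which algebraic structures on spaces have this lifting property: a simplicial algebraic theory has it if and only if the fundamental groups of its spaces of operations satisfy an explicit condition. For algebras over an $\infty$-operad, this condition is also necessary and sufficient for conservativity.
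\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The relative homotopy groups $\pi_k(X^k,X^{k-1})$ of the skeleta of a CW complex form a crossed complex \cite{Whi49}, which by work of Brown and Higgins is the same thing as a strict $\omega$-groupoid \cite{BH81}. One regards it as the \emph{strictification} $\St_0X$ of the $\infty$-groupoid $X$. It records the fundamental groupoid of $X$ and the homology of the universal covers, so the Homological Whitehead Theorem says that $\St_0$ is conservative. Strong has carried this up one categorical level.

\begin{knowntheorem}[{\cite[Theorem A]{Str25}}]
The left adjoint $\St_1$ of the forgetful functor from $(\omega,1)$-categories to $(\infty,1)$-categories is conservative.
\end{knowntheorem}

This raises two questions. How much more than invertibility can be read off from the strictification of a functor? And for which structures other than categories is such a theorem true?

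To answer the first, recall that a \emph{presentation} of a functor $G\colon C\to D$ is a way of building $D$ from $C$ by freely adjoining objects, then arrows, then invertible $2$-cells, and so on. For $(\omega,1)$-categories these are the relative polygraphs, or computads. The presentations of $G$ which use a prescribed list $J$ of cells form a space $\Pres(G,J)$ (Definition \ref{dfn:pres}). We say that a strictification functor $\St$ \emph{creates presentations} if, for every $G$ and $J$, the map
\[
\Pres(G,J)\longrightarrow\Pres(\St G,J)
\]
has nonempty connected homotopy fibres. In particular it is then bijective on components. When $J$ is empty, the condition says exactly that $\St$ is conservative.

\begin{alphatheorem}[Theorems \ref{thm:connectivity} and \ref{thm:creates}, Corollary \ref{cor:finite}]\label{A}
Strictification of $(\infty,1)$-categories creates presentations. So does strictification from $\infty$-operads to operads enriched in $\omega$-groupoids. In both cases, each of the following properties holds for a map $G$ if and only if it holds for $\St G$: being an equivalence, being $n$-connected, having a presentation of dimension at most $n$, having a finite presentation, being finitely dominated.
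\end{alphatheorem}

For the second question, let $T$ be a many-sorted simplicial algebraic theory, so that $T$ has a \emph{space} $T(\vec c,d)$ of operations with inputs of sorts $\vec c=(c_1,\dots,c_r)$ and output of sort $d$. The fully strict version of a $T$-algebra is an algebra in $\omega$-groupoids over the ordinary theory $\pi_0T$, and there is again a left adjoint $\St$. Call $T$ \emph{simple} if, for every operation $t\in T(\vec c,d)$, substitution of $t$ for an additional variable $y$ of sort $d$ gives a surjection
\[
\pi_1\big(T((\vec c,d),d),\,y\big)\longrightarrow\pi_1\big(T(\vec c,d),\,t\big).
\]
Every ordinary algebraic theory is simple, and so is every theory with a group operation up to homotopy in each sort.

\begin{alphatheorem}[Theorem \ref{thm:theories}]\label{B}
Strictification of $T$-algebras creates presentations if and only if $T$ is simple. In that case it preserves and reflects all the properties listed in Theorem \ref{A}.
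\end{alphatheorem}

For theories which come from operads, we can also say exactly when the Homological Whitehead Theorem itself holds. We model an $\infty$-operad by a coloured simplicial operad whose symmetric groups act freely, so that its simplicial algebras model its homotopy coherent algebras \cite{PS18}.

\begin{alphatheorem}[Theorem \ref{thm:operads}]\label{C}
Let $O$ be such an operad. Strictification of $O$-algebras is conservative if and only if both of the following hold:
\begin{enumerate}
\item the symmetric groups act freely on $\pi_0O$;
\item for each operation $o\in O(\vec c\,;d)$, composition with $o$ gives a surjection
\[\pi_1(O(d;d),\id)\longrightarrow\pi_1(O(\vec c\,;d),o).\]
\end{enumerate}
Whenever it is conservative, it creates presentations.
\end{alphatheorem}

Categories with a fixed set of objects are the algebras over a discrete operad with free symmetric group actions, so Theorem \ref{C} isolates the feature of categories responsible for Strong's theorem. Outside the operadic case, conservativity is strictly weaker than simplicity (Appendix \ref{app:mean}), and we do not have a necessary and sufficient condition for it.

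Our approach is to compute $\St$ in a single step. Filter a cellular algebra $X$ by the \emph{subalgebras} $X^k$ generated by its cells of dimension at most $k$. We show that, for simple theories, $\St X$ is the crossed complex of the groups $\pi_k(X^k,X^{k-1})$, with a small correction in degrees $0$ and $1$. The reason is that this construction is a left adjoint which preserves finite products, provided that $K\times L$ is filtered by the spaces $K^k\times L^k$. The skeletal filtration of $K\times L$ leads instead to the Gray tensor product, through which the argument of \cite{Str25} passes. The formula gives a relative Hurewicz theorem, which allows us to lift cells one dimension at a time.

For spaces, the realization of algebraic cell structures goes back to Whitehead \cite{Whi50} and Wall \cite{Wal66}, and Baues axiomatized it as the model lifting property \cite{Bau99}. Lifting cells by means of a Hurewicz theorem is their idea. The recovery of a crossed complex from its filtered nerve is due to Ashley \cite{Ash88} and to Brown and Higgins \cite{BH91}.

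Several other works are close to ours. Balderrama and Pstr\k{a}gowski prove a homology Whitehead theorem, in the form of reflection of connectivity, for the passage from a Malcev theory to its homotopy category \cite[\S5.1]{BP26}; this overlaps with Theorem \ref{thm:connectivity} for the theories of Example \ref{ex:simple}(2). Harpaz, Nuiten and Prasma construct $k$-invariants for enriched categories and operadic algebras \cite{HNP20}, which give a cohomological route to Whitehead theorems. Strong refines the conservativity of $\St_0$ to comonadicity in \cite{Str24}, and Henry studies presentations of quasicategories by rewriting in \cite{Hen26}. Finally, Henry and Loubaton define a strictification of $(\infty,n)$-categories for all $n$ \cite{HL23}; we do not treat $n\ge2$ here.

\subsection*{Conventions}
We do not distinguish a simplicial set from its realization. Fibres of maps of spaces are homotopy fibres, and connected spaces are nonempty. A map is \emph{$n$-connected} if its fibres are $(n-1)$-connected; every map is $(-1)$-connected. If $gf$ is $n$-connected and $f$ is $(n-1)$-connected, then $g$ is $n$-connected. A square of spaces is \emph{$n$-cartesian} if the map from its initial corner to the homotopy pullback is $n$-connected. It is equivalent to ask that all induced maps of horizontal fibres be $n$-connected, or that all induced maps of vertical fibres be.

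A model category and its underlying $\infty$-category have the same name. When applied to objects of an $\infty$-category, $\St$ means the left derived functor.

\subsection*{Organization}
Section \ref{sec:background} reviews crossed complexes and theories and introduces simple theories. Section \ref{sec:adjunctions} sets up the adjunctions and the spaces of presentations. Section \ref{sec:analysis} contains the formula for $\St$ and the Hurewicz theorem. The positive results are proved in Section \ref{sec:lifting} and their converses in Section \ref{sec:sharp}. Appendix \ref{app:path} constructs the model structures on strict objects, and Appendix \ref{app:mean} gives a theory which is not simple but has conservative strictification.

\section{Background}\label{sec:background}

\subsection{Crossed complexes}
We use the category $\crcom$ of crossed complexes as our model for $\omega$-groupoids. The following facts are in \cite{BH91,BHS11}. A crossed complex $A$ consists of a groupoid $A_1$ on a set $A_0$, groups $A_k(a)$ for $k\ge2$ and $a\in A_0$ on which $A_1$ acts, and boundary maps $\delta$, subject to the usual axioms. Products are formed degreewise. A filtered space $K^0\subset K^1\subset\cdots$ has a \emph{fundamental crossed complex}, made of the fundamental groupoid of $K^1$ on the points of $K^0$ and the groups $\pi_k(K^k,K^{k-1},v)$.

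Applying this to the skeletal filtration of a simplicial set gives the left adjoint in
\[
\St_0\colon\sset\rightleftarrows\crcom:\!N .
\]
The nerve $NA$ is a Kan complex with vertex set $A_0$ and fundamental groupoid $A_1/\delta A_2$. For $k\ge2$, the group $\pi_k(NA,a)$ is the homology of $A$ at $A_k(a)$. The adjunction is Quillen for the model structure of \cite{BG89}, in which every object is fibrant and the weak equivalences are detected by $N$.

Write $A^{\le k}\subset A$ for the crossed complex which agrees with $A$ in degrees at most $k$ and is trivial above. Since $\St_0\Delta^j$ is trivial above degree $j$, we have $\sk_kNA\subset N(A^{\le k})$. Forgetting the degrees above $k$ preserves products and has a right adjoint, the coskeleton.

\subsection{Algebraic theories}
A \emph{theory} with a given set of sorts is a simplicial category $T$ whose objects are the finite lists of sorts, each list being the enriched product of its entries. An \emph{algebra} $X$ consists of a simplicial set $X(d)$ for each sort, together with maps
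\[
T(\vec c,d)\times X(c_1)\times\dots\times X(c_r)\longrightarrow X(d)
\]
compatible with projections and composition. In simplicial degree $j$ it is an algebra over the ordinary theory $T_j$, and colimits are formed degreewise. Algebras form a cofibrantly generated model category, with weak equivalences and fibrations defined sortwise \cite{Rez02}.

We write $F_d(K)$ for the free algebra on a simplicial set $K$ placed in sort $d$. We write $F(\vec x)$ for the free algebra on vertices $x_1,\dots,x_r$ of sorts $\vec c$, so that $F(\vec x)(d)=T(\vec c,d)$.

\begin{definition}
Let $t$ be a vertex of $F(\vec x)(d)$ and let $y$ be a new generator of sort $d$. Denote by $Z_t$ the image of the homomorphism
\[
\pi_1(F(\vec x,y)(d),y)\longrightarrow\pi_1(F(\vec x)(d),t)
\]
induced by $y\mapsto t$. The theory is \emph{simple} if $Z_t=\pi_1(F(\vec x)(d),t)$ for all $\vec x$, $d$ and $t$.
\end{definition}

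The next lemma places $Z_t$ inside Gottlieb's subgroup of the fundamental group \cite{Got65}.

\begin{lemma}\label{lem:track}
Let $f\colon F(\vec x)\to X$ be a map of algebras and let $\lambda\in Z_t$. There is a homotopy from the identity of $X(d)$ to itself which moves $f(t)$ around $f(\lambda)$, and which preserves $X'(d)$ for every subalgebra $X'$ containing the image of $f$. In particular $Z_t$ is central.
\end{lemma}
\begin{proof}
Substituting $f(x_i)$ for $x_i$ gives a map $F(\vec x,y)(d)\times X(d)\to X(d)$, under which $y$ acts as the identity and each $X'(d)$ is preserved. Restrict it to a loop at $y$ lifting $\lambda$. For the last claim take $f=\id$, and apply the homotopy to a loop at $t$.
\end{proof}

\begin{example}\label{ex:simple}
(1) If all components of all $T(\vec c,d)$ are simply connected, then $T$ is simple. This includes all discrete theories.

(2) Suppose each sort has a ternary operation $m$ with $m(x,x,y)=y=m(y,x,x)$ in $\pi_0T$. Then $T$ is simple. Indeed, $u\mapsto m(u,t,y)$ is a map $F(\vec x)(d)\to F(\vec x,y)(d)$ taking $t$ into the component of $y$, and its composite with $y\mapsto t$ is homotopic to the identity.
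\end{example}

Call a coloured simplicial operad $O$ \emph{$\Sigma$-free} if each $\Sigma_r$ acts freely on the simplicial set of all operations of arity $r$. Its algebras are those of a theory whose sorts are the colours. A simplex of $F(\vec x)(d)$ is an operation of $O$ whose inputs are labelled by generators $x_i$ of the right colours, up to permutation of the inputs.

\begin{lemma}\label{lem:operad-simple}
The theory of a $\Sigma$-free operad $O$ is simple if and only if $O$ satisfies conditions (1) and (2) of Theorem \ref{C}.
\end{lemma}
\begin{proof}
Let $t$ be an operation $o$ with a labelling of its inputs. Let $O_o$ be the component of $o$, and let $H$ be the group of permutations preserving both $O_o$ and the labelling. The component of $t$ in $F(\vec x)(d)$ is the quotient of $O_o$ by the free action of $H$, which gives an exact sequence
\[
1\to\pi_1(O_o,o)\to\pi_1(F(\vec x)(d),t)\to H\to1 .
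\]
The component of $y$ in $F(\vec x,y)(d)$ is the component of $\id$ in $O(d;d)$. So $Z_t$ is the image of $\pi_1(O(d;d),\id)$ in $\pi_1(O_o,o)$. Thus the theory is simple exactly when (2) holds and all the groups $H$ are trivial. If we use a single generator of each colour, $H$ is the whole stabilizer of $O_o$, so the latter condition is (1).
\end{proof}

\section{The Quillen Adjunctions and Their Cells}\label{sec:adjunctions}

\subsection{Weak and strict objects}
We work in three settings. Each has a model category $\W$ of weak objects and a category $\Str$ of strict ones, defined using the cartesian product of crossed complexes.
\begin{enumerate}
\item[(a)] $\W$ is the category of algebras over a theory $T$, and $\Str$ is the category of $\pi_0T$-algebras in $\crcom$.
\item[(b)] $\W$ is the category of simplicial categories \cite{Ber07}, and $\Str$ is the category of categories enriched in $\crcom$.
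\item[(c)] $\W$ is the category of coloured simplicial operads \cite{CM13}, and $\Str$ is the category of coloured operads enriched in $\crcom$.
\end{enumerate}
We discuss (b) and (c) together in the language of (c); in (b), colours are objects and all operations are unary. In these two settings a weak equivalence of $\W$ is a map which is a weak equivalence on all spaces of operations and essentially surjective on homotopy categories of unary operations. A fibration is a map which is a Kan fibration on all spaces of operations and an isofibration on these homotopy categories.

In every setting, applying the nerve to each crossed complex gives a functor $N\colon\Str\to\W$. In (a), the theory $T$ acts on the nerve through $\pi_0T$.

\begin{theorem}\label{thm:model}
The category $\Str$ has a model structure whose weak equivalences and fibrations are detected by $N$, and in which every object is fibrant. The functor $N$ has a left Quillen adjoint $\St$.
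\end{theorem}

The proof is in Appendix \ref{app:path}. In setting (b), the functor $N$ and the weak equivalences are those of \cite{Str25}. So $\Str$ is the homotopy theory of $(\omega,1)$-categories considered there, and $\St=\St_1$. We write $\eta\colon X\to N\St X$ for the unit.

\subsection{Cells and presentations}
\begin{definition}
In setting (a), the \emph{$n$-cells} of $\W$ are the maps $F_d(\partial\Delta^n)\to F_d(\Delta^n)$. A map is \emph{$n$-connected} if it is so in each sort.

In (b) and (c), the \emph{$0$-cell} is the map $\emptyset\to\bullet$ which adjoins a colour. For $n\ge1$ the \emph{$n$-cells} are the maps $\mathrm C_r[\partial\Delta^{n-1}]\to\mathrm C_r[\Delta^{n-1}]$. Here $\mathrm C_r[K]$ has colours $0,\dots,r$ and is freely generated by a space $K$ of operations $(1,\dots,r)\to0$. For $n\ge0$, a map is \emph{$n$-connected} if it is essentially surjective and $(n-1)$-connected on spaces of operations. Every map is $(-1)$-connected.

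The cells of $\Str$ are the images under $\St$ of the cells of $\W$. A map of $\Str$ is $n$-connected if its nerve is.
\end{definition}

For a cell $c$ and a map $G$, let $\Cell(c,G)$ be the space of homotopy coherent squares from $c$ to $G$, that is, the mapping space in the arrow $\infty$-category. A \emph{list of cells} $J$ is a set-indexed family of cells, and $J_n$ is the subfamily of $n$-cells. We use the same letter for a list in $\W$ and its image in $\Str$.

\begin{definition}\label{dfn:pres}
Let $G\colon C\to D$ be a map in the $\infty$-category $\W$ or $\Str$. We define a tower of spaces $\Att_n(G,J)$, each parametrizing a family of factorizations $C\to X^n\to D$ of $G$. The space $\Att_{-1}$ is a point, with $X^{-1}=C$. The space $\Att_n$ is the total space of the family
\[
\prod_{c\in J_n}\Cell(c,\,X^{n-1}\to D)
\]
over $\Att_{n-1}$, and $X^n$ is the pushout obtained by attaching the cells of $J_n$ to $X^{n-1}$. The \emph{space of presentations} $\Pres(G,J)$ is the union of those components of $\lim_n\Att_n(G,J)$ on which $\operatorname{colim}_nX^n\to D$ is an equivalence.
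\end{definition}

Since $\St$ preserves colimits, it induces a map of towers, and hence a map $\Pres(G,J)\to\Pres(\St G,J)$.

\begin{lemma}\label{lem:attach}
For any presentation in $\W$ or $\Str$, the map $X^n\to D$ is $n$-connected.
\end{lemma}
\begin{proof}
Homotopy groups and $N$ commute with sequential colimits. So it suffices to show that attaching $m$-cells, for $m\ge1$, is $(m-1)$-connected. We compute this as an ordinary pushout out of a cofibrant and fibrant object.

Consider setting (a). In $\W$ the pushout does not change simplices of dimension less than $m$. In $\Str$ it does not change the degrees less than $m$. Indeed, truncation to these degrees inverts $m$-cells, and it preserves colimits of algebras because the adjunction between truncation and coskeleton lifts to algebras. Hence the nerve is again unchanged in dimensions less than $m$. In (b) and (c) the colours do not change, and the same argument applies with degrees lowered by one.
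\end{proof}

\section{Analysis of the functor $\St$}\label{sec:analysis}

\subsection{Filtered simplicial sets}
\begin{definition}
A \emph{filtration} of a simplicial set $K$ is a chain of simplicial subsets $K^0\subset K^1\subset\cdots$ with $\sk_kK\subset K^k$. It is \emph{admissible} if $\pi_1(K^0,v)$ acts trivially on $\pi_k(K^k,K^{k-1},v)$ for all vertices $v$ and all $k\ge2$. Let $\Fil$ be the category of admissibly filtered simplicial sets and filtration-preserving maps.
\end{definition}

The category $\Fil$ has finite products, given by $(K\times L)^k=K^k\times L^k$. It contains each simplicial set with its constant filtration $K^k=K$. It also contains each nerve $NA$, filtered by the $N(A^{\le k})$, since $N(A^{\le0})$ is discrete.

For $K\in\Fil$, let $P(K)$ be the fundamental crossed complex of $\sk_0K\subset K^1\subset K^2\subset\cdots$. Let $R(K)\subset P(K)_1$ be the normal subgroupoid generated by the paths in $K^0$. Its components are those of $K^0$, and its vertex groups are generated by conjugates of loops in $K^0$. By admissibility these vertex groups act trivially in degrees $k\ge2$. Transport along $R(K)$ therefore identifies the groups $P(K)_k(v)$ canonically as $v$ runs through a component of $K^0$. We obtain a quotient crossed complex $\Pi K$ with
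\[
(\Pi K)_0=\pi_0K^0,\qquad(\Pi K)_1=P(K)_1/R(K),\qquad(\Pi K)_k([v])=\pi_k(K^k,K^{k-1},v).
\]
The arrows of $(\Pi K)_1$ are the double cosets of $R(K)$. A map out of $P(K)$ factors through $\Pi K$ exactly when it sends paths in $K^0$ to identities. We call the filtration \emph{normal} if every arrow of $R(K)$ is represented by a path in $K^0$.

\begin{lemma}\label{lem:adjunction}
The functor $\Pi\colon\Fil\to\crcom$ preserves finite products and is left adjoint to the filtered nerve. It sends a constantly filtered $K$ to the set $\pi_0K$.
\end{lemma}
\begin{proof}
Fundamental groupoids and relative homotopy groups preserve products, and $R(K\times L)=R(K)\times R(L)$. This proves the first claim. The last is clear.

The inclusions $\sk_kK\subset K^k$ give a map $q\colon\St_0K\to P(K)$. It is bijective on objects, and surjective in each degree by cellular approximation. Let $\varphi\colon\St_0K\to A$ be any map. Its adjoint $K\to NA$ sends $K^k$ into $N(A^{\le k})$ for all $k\ge1$ if and only if
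\begin{equation}\label{eq:kill}
\varphi\text{ is trivial on the image of }(\St_0K^k)_j\text{ whenever }j>k\ge1 .
\end{equation}
We claim that \eqref{eq:kill} holds if and only if $\varphi$ factors through $q$. The map $q$ itself satisfies \eqref{eq:kill}, because $K^k\subset K^{j-1}$. Conversely, assume \eqref{eq:kill}. We must show that $\varphi$ kills the kernel of $q$. In degree $1$ this kernel is generated by boundaries of $2$-simplices of $K^1$, which $\varphi$ kills.

Let $k\ge2$, and let $z\colon(D^k,S^{k-1})\to(\sk_kK,\sk_{k-1}K)$ represent an element of the kernel. Then $z$ is homotopic in $K^k$, relative to $S^{k-1}$, to a map $z'$ into $K^{k-1}$. By cellular approximation we may take $z'$ to land in $\sk_kK^{k-1}$ and the homotopy to land in $\sk_{k+1}K^k$. The exact sequence of the triple $(\sk_{k+1}K^k,\sk_kK,\sk_{k-1}K)$ gives
\[
[z]=\delta(w)\,[z'],\qquad w\in(\St_0K^k)_{k+1},\quad[z']\in(\St_0K^{k-1})_k .
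\]
By \eqref{eq:kill}, $\varphi$ kills $w$ and $[z']$, and hence $[z]$. This proves the claim.

Finally, given \eqref{eq:kill}, the adjoint of $\varphi$ sends $K^0$ into $N(A^{\le0})$ exactly when $\varphi$ kills the edges of $K^0$. So filtered maps $K\to NA$ correspond naturally to maps $\Pi K\to A$.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $K\in\Fil$ and $A=\Pi K$. The square
\[
\begin{tikzcd}
K^{k-1}\ar[r]\ar[d]&K^k\ar[d]\\
N(A^{\le k-1})\ar[r]&N(A^{\le k})
\end{tikzcd}
\]
given by the unit is $k$-cartesian for every $k\ge2$. If the filtration is normal, this also holds for $k=1$.
\end{lemma}
\begin{proof}
We compare horizontal fibres over a vertex $v$ of $K$. Let $k\ge2$. Both rows are $(k-1)$-connected. The relative $\pi_{k+1}$ of the bottom row vanishes, because $\pi_{k+1}N(A^{\le k})$ and $\pi_kN(A^{\le k-1})$ do. It therefore suffices to show that
\[
h\colon\pi_k(K^k,K^{k-1},v)\longrightarrow\pi_k\big(N(A^{\le k}),N(A^{\le k-1}),[v]\big)
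\]
is bijective. By a triangle identity, the counit $\varepsilon\colon\Pi NA\to A$ satisfies $\varepsilon h=\id$. So we need only show that $\varepsilon$ is injective in degree $k$.

As nerves are Kan complexes, any class in the target of $h$ is represented by a simplex $\sigma\colon\St_0\Delta^k\to A$ whose faces $d_1\sigma,\dots,d_k\sigma$ are constant. If $\varepsilon$ kills this class, then $\sigma$ is trivial on the top generator of $\St_0\Delta^k$. By the homotopy addition formula for the boundary of that generator, $\sigma$ is also trivial on the one remaining face. Hence $\sigma$ is constant.

Now let $k=1$. The bottom fibre is the discrete set of arrows of $A_1$ with source $[v]$. The components of the top fibre are the classes of paths in $K^1$ starting at $v$, modulo appending paths in $K^0$. For a normal filtration these one-sided cosets correspond bijectively to the double cosets with source $[v]$. So the map of fibres is $1$-connected.
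\end{proof}

\subsection{A formula for strictification}
We now work in setting (a). A \emph{CW algebra} is the colimit $X$ of a sequence in which $X^0$ is free on a set of vertices and $X^k$ is obtained from $X^{k-1}$ by an ordinary pushout of $k$-cells. Such an algebra is cofibrant.

Let $k\ge1$. In simplicial degree $j$, the map $X^{k-1}\to X^k$ freely adjoins some generators, and none if $j<k$. These generators belong to sorts in which $X^{k-1}$ is already nonempty. So the map has a retraction in each degree, and is injective. Thus the $X^k(d)$ form a filtration of $X(d)$ for each sort $d$.

\begin{lemma}\label{lem:admissible}
If $T$ is simple, these filtrations are admissible and normal.
\end{lemma}
\begin{proof}
Any $\lambda\in\pi_1(X^0(d),v)$ comes from the free algebra on finitely many of the generators. By Lemma \ref{lem:track}, it is the track of $v$ under a homotopy $H$ from the identity of $X(d)$ to itself which preserves each $X^k(d)$. Applying $H$ to a representative of a class in $\pi_k(X^k(d),X^{k-1}(d),v)$ shows that $\lambda$ fixes that class. Applying $H$ to a path $\gamma$ from $v$ to a vertex $w$ in $X^1(d)$ shows that $\gamma^{-1}\lambda\gamma$ is the track of $w$, which lies in $X^0(d)$.
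\end{proof}

\begin{theorem}\label{thm:formula}
Let $X$ be a CW algebra over any theory, and suppose that its filtrations are admissible. Then $(\St X)(d)\cong\Pi(X(d))$ for each sort $d$, and $\eta$ is given in each sort by the unit of Lemma \ref{lem:adjunction}.
\end{theorem}
\begin{proof}
Give each $T(\vec c,d)$ the constant filtration. Since each $X^k$ is a subalgebra, the structure maps of $X$ are maps of $\Fil$. By Lemma \ref{lem:adjunction}, applying $\Pi$ makes $\Pi X$ into a $\pi_0T$-algebra in $\crcom$. By naturality of the adjunction, algebra maps $\Pi X\to A$ correspond to filtered algebra maps $X\to NA$.

But every algebra map $X\to NA$ is filtered. Indeed, $X^k$ is generated by simplices of dimension at most $k$, while $N(A^{\le k})$ is a subalgebra containing all such simplices of $NA$. So $\Pi X$ has the universal property of $\St X$.
\end{proof}

In particular, for any theory, $\St F(\vec x)$ is the discrete algebra $\pi_0F(\vec x)$.

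\subsection{The relative Hurewicz theorem}
\begin{lemma}\label{lem:cw}
For $n\ge1$, every $(n-1)$-connected map $G\colon C\to D$ of algebras is equivalent to a filtered map $X\to Y$ of CW algebras which identifies $X^k$ with $Y^k$ for $k<n$.
\end{lemma}
\begin{proof}
We may assume that $G$ is a fibration. It then has the right lifting property against cells of dimension less than $n$. Build $X\to C$ by attaching, at stage $k$, one cell for each commutative square from a $k$-cell to $X^{k-1}\to C$. Since a map $\partial\Delta^k\to X(d)$ lands in $X^{k-1}(d)$, the map $X\to C$ is an acyclic fibration.

Put $Y^k=X^k$ for $k<n$. For $k\ge n$, attach to $Y^{k-1}$ the $k$-cells of $X$, together with one cell for each commutative square from a $k$-cell to $Y^{k-1}\to D$. The resulting map $Y\to D$ lifts against cells of dimension at least $n$ by construction. It lifts against the others because $X\to D$ does. So it too is an acyclic fibration.
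\end{proof}

\begin{theorem}\label{thm:hurewicz}
Let $T$ be simple. The unit $\eta$ is $1$-connected at every algebra. If $G\colon C\to D$ is $(n-1)$-connected, where $n\ge0$, then the square
\begin{equation}\label{eq:unit}
\begin{tikzcd}
C\ar[r,"G"]\ar[d,"\eta"']&D\ar[d,"\eta"]\\
N\St C\ar[r]&N\St D
\end{tikzcd}
\end{equation}
is $n$-cartesian in each sort.
\end{theorem}
\begin{proof}
Let $X$ be a CW algebra, so that $\St X=\Pi X$. Fix a sort and a vertex of $N\Pi X$ in that sort. Let $\Phi^k(X)$ be the fibre of $X^k\to N((\Pi X)^{\le k})$ over this vertex. The fibre $\Phi(X)$ of $\eta$ is the homotopy colimit of the $\Phi^k(X)$. By Lemmas \ref{lem:squares} and \ref{lem:admissible}, $\Phi^{k-1}(X)\to\Phi^k(X)$ is $k$-connected for all $k\ge1$. Hence
\begin{equation}\label{eq:phi}
\Phi^{n-1}(X)\longrightarrow\Phi(X)\quad\text{is $n$-connected for all }n\ge1 .
\end{equation}
The space $\Phi^0(X)$ is a component of $X^0$, so $\Phi(X)$ is connected. This proves the first claim. It also proves the case $n=0$, since a map between connected spaces is $0$-connected.

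For $n\ge1$, replace $G$ by a map $X\to Y$ as in Lemma \ref{lem:cw}. Then $\Phi^{n-1}(X)=\Phi^{n-1}(Y)$, and by \eqref{eq:phi} the maps from this space to $\Phi(X)$ and to $\Phi(Y)$ are both $n$-connected. Hence the map of vertical fibres $\Phi(X)\to\Phi(Y)$ is $n$-connected.
\end{proof}

\begin{corollary}\label{cor:colours}
In settings (b) and (c), the unit is bijective on colours and $1$-connected on spaces of operations. If $G$ is $n$-connected, where $n\ge0$, then \eqref{eq:unit} is $n$-cartesian on spaces of operations, for every choice of input and output colours in $C$.
\end{corollary}
\begin{proof}
Operads with a fixed set $S$ of colours are the algebras over a discrete theory $T_S$, which has one sort for each choice of input and output colours. The same is true of categories. A CW algebra over $T_S$ is cofibrant in $\W$, being built from the cells of $\W$. Its strictification is the same whether formed over $T_S$ or in $\W$. To see this, note that a map $X\to NA$ in $\W$ consists of a map $u$ on colours and a map of $T_S$-algebras $X\to N(u^*A)$, where $u^*A$ denotes $A$ reindexed along $u$.

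If $G$ is essentially surjective, then $G^*D\to D$ is a weak equivalence, so we may take $G$ to be the identity on colours. Now apply Theorem \ref{thm:hurewicz} to $T_S$.
\end{proof}

\section{Proof of the lifting theorem}\label{sec:lifting}

Throughout this section we are in setting (b), in setting (c), or in setting (a) with $T$ simple.

\begin{theorem}\label{thm:connectivity}
A map $G$ of $\W$ is $n$-connected if and only if $\St G$ is. In particular, $\St$ is conservative.
\end{theorem}
\begin{proof}
Consider (a), and induct on $n\ge-1$. The first case is vacuous. For $n\ge0$, either hypothesis implies by induction that $G$ is $(n-1)$-connected. By Theorem \ref{thm:hurewicz}, each fibre of $G$ has an $n$-connected map to the corresponding fibre of $N\St G$. So one is $(n-1)$-connected if and only if the other is. Since $\eta$ is bijective on components, all fibres of $N\St G$ occur in this way.

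In (b) and (c), the unit induces an isomorphism of homotopy categories, which settles $n=0$. The induction then proceeds as before, using Corollary \ref{cor:colours}. In all settings, a map is an equivalence if and only if it is $n$-connected for all $n$.
\end{proof}

\begin{lemma}\label{lem:cells}
If $c$ is an $n$-cell and $G\colon C\to D$ is $(n-1)$-connected, then the map $\Cell(c,G)\to\Cell(\St c,\St G)$ is $1$-connected.
\end{lemma}
\begin{proof}
By adjunction this is the map $\Cell(c,G)\to\Cell(c,N\St G)$ induced by \eqref{eq:unit}. We use the fact that a map of fibrations which is $1$-connected on bases and on all fibres is $1$-connected on total spaces.

In setting (a), let $c$ have sort $d$. Evaluation at the centre of $\Delta^n$ makes $\Cell(c,G)$ a fibration over $D(d)$. Its fibres are the spaces $\Map(S^{n-1},E)$, where $E$ is a fibre of $C(d)\to D(d)$. The same description applies to $N\St G$, with fibres $\Map(S^{n-1},E')$, say. By Theorem \ref{thm:hurewicz} the map of bases is $1$-connected and $E\to E'$ is $n$-connected. The latter implies that $\Map(S^{n-1},E)\to\Map(S^{n-1},E')$ is $1$-connected.

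In (b) and (c), write $X^\simeq=\Map(\bullet,X)$. Its fundamental groupoid is the maximal subgroupoid of the homotopy category of $X$. So $X^\simeq\to(N\St X)^\simeq$ is $1$-connected. For $n=0$ we have $\Cell(c,G)=D^\simeq$, and we are done. For a cell of arity $r$ with $n\ge1$, the space $\Cell(c,G)$ is a fibration over $(C^\simeq)^{r+1}$. Each fibre is the space of squares from $\partial\Delta^{n-1}\to\Delta^{n-1}$ to a map of spaces of operations induced by $G$. On these spaces \eqref{eq:unit} is $(n-1)$-cartesian with $1$-connected vertical maps, by Corollary \ref{cor:colours}. So the previous paragraph, with $n-1$ in place of $n$, applies to the fibres.
\end{proof}

\begin{theorem}\label{thm:creates}
The functor $\St$ creates presentations.
\end{theorem}
\begin{proof}
Fix $G\colon C\to D$ and a point $p\in\Pres(\St G,J)$, with stages $\St C\to P^n\to\St D$. Let $\Lambda_n$ be the fibre of $\Att_n(G,J)\to\Att_n(\St G,J)$ over the image of $p$. Thus $\Lambda_{-1}$ is a point.

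A point of $\Lambda_{n-1}$ determines a map $G'\colon X^{n-1}\to D$ and an identification of $\St G'$ with $P^{n-1}\to\St D$. The latter map is $(n-1)$-connected by Lemma \ref{lem:attach}. Hence so is $G'$, by Theorem \ref{thm:connectivity}. The fibre of $\Lambda_n\to\Lambda_{n-1}$ over our point is a product, indexed by $c\in J_n$, of fibres of the maps
\[
\Cell(c,G')\longrightarrow\Cell(\St c,\St G').
\]
It is connected by Lemma \ref{lem:cells}. So every $\Lambda_n$ is connected, and every map $\Lambda_n\to\Lambda_{n-1}$ is surjective on $\pi_1$. Therefore $\Lambda=\lim_n\Lambda_n$ is nonempty, and it is connected because $\lim^1\pi_1\Lambda_n$ is trivial.

At each point of $\Lambda$, the map $\operatorname{colim}_nX^n\to D$ strictifies to the equivalence $\operatorname{colim}_nP^n\to\St D$. By conservativity it is an equivalence. So $\Lambda$ is the fibre of $\Pres(G,J)\to\Pres(\St G,J)$ over $p$.
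\end{proof}

Call a map $C\to D$ \emph{finite} if it has a presentation with finitely many cells. Call it \emph{finitely dominated} if $D$ is a retract, in the $\infty$-category of objects under $C$, of some $K$ with $C\to K$ finite.

\begin{corollary}\label{cor:finite}
A map $G$ has a presentation with a given list of cells if and only if $\St G$ does. In particular, $\St$ preserves and reflects finiteness and the existence of a presentation of dimension at most $n$. It also preserves and reflects finite domination.
\end{corollary}
\begin{proof}
Only the last claim is not immediate from Theorem \ref{thm:creates}. We first show that, in both $\W$ and $\Str$, the finite objects under $C$ are closed under finite colimits.

Suppose we attach an $n$-cell to an object $X$ with a finite presentation. By Lemma \ref{lem:attach} the attaching map lifts to $X^{n-1}$, so the cell can be inserted at stage $n$. Hence finite maps are closed under composition. They are clearly closed under cobase change.

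Next, the codiagonal $B\amalg_{\partial B}B\to B$ of any cell $\partial B\to B$ is finite. It suffices to check this in $\W$. There the codiagonal of an $n$-cell is equivalent to an $(n+1)$-cell, except for the $0$-cell in (b) and (c). In that case $\bullet\amalg\bullet\to\bullet$ is presented by arrows $f\colon0\to1$ and $g,h\colon1\to0$ and two $2$-cells $gf\simeq\id$ and $fh\simeq\id$. Indeed, an arrow with a left and a right inverse is an equivalence, and the spaces of left and of right inverses of an equivalence are contractible.

The codiagonal of a composite $C\to X\to Y$ is a cobase change of that of $C\to X$, followed by that of $X\to Y$. So every finite map has finite codiagonal. Any map $X\to Y$ between finite objects under $C$ factors as $X\to X\amalg_CY\to Y$, a cobase change of $C\to Y$ followed by a cobase change of $X\amalg_CX\to X$. It is therefore finite, and closure under pushouts follows.

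We now use Mather's trick \cite{Mat65}. For an endomorphism $f$ of an object under $C$, let $M(f)$ be the coequalizer under $C$ of $f$ and the identity. Given $i\colon D\to K$ and $r\colon K\to D$, we have $M(ri)\simeq M(ir)$, since both are the colimit of the graph formed by $i$ and $r$. So if $D$ is a retract of a finite $K$, then $M(\id_D)$ is finite. Conversely $D$ is always a retract of $M(\id_D)$. Thus $G$ is finitely dominated if and only if $C\to M(\id_D)$ is finite, and likewise in $\Str$. Since $\St M(\id_D)\simeq M(\id_{\St D})$, the claim follows from the finite case.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{remark}
The fibres in Theorem \ref{thm:creates} need not be simply connected. For the trivial theory, where $\St=\St_0$, present $\ast\to S^2$ with a single $2$-cell. The weak presentations form two components of $\Omega^2S^2$, and the strict ones form two components of the discrete space $\Omega^2K(\Z,2)$. So each fibre has fundamental group $\pi_3S^2=\Z$.
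\end{remark}

\section{Proof of sharpness}\label{sec:sharp}

We return to setting (a), with $T$ arbitrary. A loop outside $Z_t$ is invisible to strictification, and we exploit this in two ways.

\begin{theorem}[Theorem \ref{B}]\label{thm:theories}
For a theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is simple;
\item $\St$ creates presentations;
\item $\pi_0\Pres(G,J)\to\pi_0\Pres(\St G,J)$ is injective for all $G$ and $J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:creates} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3), and let $\lambda\in\pi_1(F(\vec x)(d),t)$. Consider
\[
G\colon F(\vec x,y,z)\longrightarrow F(\vec x),\qquad y,z\longmapsto t,
\]
and let $J$ consist of two copies of the $1$-cell $c$ of sort $d$. A point of $\Cell(c,G)$ is a triple $(u,v,\gamma)$, where $u,v\in F(\vec x,y,z)(d)$ and $\gamma$ is a path from $Gu$ to $Gv$.

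The two triples $(t,y,\mathrm{const})$ and $(y,z,\lambda)$ form a presentation $p_\lambda$ of $G$. Indeed, the algebra which they build is obtained from $F(\vec x)$ by two pushouts of the acyclic cofibration $F_d(\Delta^0)\to F_d(\Delta^1)$, and its map to $F(\vec x)$ is a retraction of this equivalence.

Since $\St F(\vec x)$ is discrete, $p_\lambda$ and $p_1$ have equivalent strictifications. By (3), the triples $(y,z,\lambda)$ and $(y,z,\mathrm{const})$ lie in the same component of $\Cell(c,G)$. This means that $\lambda=G(\alpha)G(\beta)$ for some loops $\alpha$ at $y$ and $\beta$ at $z$. Substituting $t$ for $z$ first and for $y$ afterwards shows that $G(\alpha)\in Z_t$. Symmetrically $G(\beta)\in Z_t$. So $\lambda\in Z_t$.
\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{thm:operads}
Let $T$ be the theory of a $\Sigma$-free operad $O$. Then $\St$ is conservative if and only if $T$ is simple, that is, if and only if $O$ satisfies conditions (1) and (2) of Theorem \ref{C}.
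\end{theorem}
\begin{proof}
By Lemma \ref{lem:operad-simple} and Theorem \ref{thm:connectivity}, it remains to show that $\St$ is not conservative when $T$ is not simple. Choose $A=F(\vec x)$, a vertex $t\in A(d)$, and an element $\lambda$ of $\pi=\pi_1(A(d),t)$ outside $Z_t$.

Attach a $3$-cell of sort $d$ to $A$ along the constant map at $t$. Call the result $B$, and let $e\in\pi_3(B(d),t)$ be the class of the new sphere. Homotopy classes of maps $B\to B'$ under $A$ correspond to elements of $\pi_3(B'(d),t)$. Let $\psi\colon B\to B$ be the map under $A$ with
\[
\psi_*(e)=2e-\lambda\cdot e .
\]
Since $\St A$ is discrete, $\eta$ kills $\lambda$. Hence $\eta\psi\simeq\eta$, and by adjunction $\St\psi\simeq\id$. We show that $\psi$ is not an equivalence, by showing that it is not surjective on
\[
M=\pi_3(B(d),A(d),t).
\]

Let $E_r\subset F(\vec x,y_1,\dots,y_r)(d)$ consist of the labelled operations in which each $y_i$ occurs exactly once. The group $\Sigma_r$ acts freely on $E_r$, since $O$ is $\Sigma$-free. Filter $B(d)$ by the number of inputs labelled by simplices of the new cell outside its boundary. Stage $0$ is $A(d)$, and stage $r$ is obtained by attaching
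\[
E_r\times_{\Sigma_r}(\Delta^3)^r\quad\text{along}\quad E_r\times_{\Sigma_r}\partial\big((\Delta^3)^r\big).
\]
This is a disc bundle of rank $3r$ attached along its sphere bundle, so the stages $r\ge2$ do not affect $M$.

At stage $1$, the attaching map is the projection to $E_1$ followed by $u\mapsto u(t)$. Let $\widetilde E\to E_1$ be the pullback along $u\mapsto u(t)$ of the universal cover of the component of $t$. The classical relative Hurewicz theorem, applied to universal covers, gives $M\cong H_0(\widetilde E)$. So as a $\pi$-module
\[
M\cong\bigoplus_uM_u,\qquad M_u\cong\Z\big[\pi/\im\pi_1(E_1,u)\big],
\]
where $u$ runs over one vertex in each component of $E_1$ which maps to the component of $t$. The summand $M_u$ is generated by $u_*(e)$, transported to $t$ along a chosen path.

The map $\psi_*$ is $\pi$-linear and commutes with the operations $u$. Therefore
\[
\psi_*(u_*e)=2\,u_*e-u_*(\lambda)\cdot u_*e ,
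\]
and $\psi_*$ preserves each summand. For $u=y_1$, the summand is the group ring of $\Gamma=\pi/Z_t$, which is a group by Lemma \ref{lem:track}. On it, $\psi_*$ is right multiplication by $2-\lambda$.

Let $L\subset\Gamma$ be the cyclic subgroup generated by $\lambda$, which is nontrivial. The ring $\Z[L]/(2-\lambda)$ is $\Z[1/2]$ if $L$ is infinite, and $\Z/(2^m-1)$ if $L$ has order $m\ge2$. In both cases it is nonzero. Since $\Z[\Gamma]$ is free over $\Z[L]$, the cokernel of $\psi_*$ is nonzero.
\end{proof}

\begin{remark}
For the little $k$-cubes operad, conditions (1) and (2) hold when $k=1$, while (1) fails when $k\ge2$. On the other hand, any theory in which the multiplication is associative, unital and invertible up to homotopy is simple, by Example \ref{ex:simple}(2).
\end{remark}

\appendix

\section{Path objects for strict algebras and operads}\label{app:path}

\begin{proof}[Proof of Theorem \ref{thm:model}]
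The categories $\W$ and $\Str$ are locally presentable, and $N$ preserves limits and filtered colimits. So $N$ has a left adjoint. The model category $\W$ is cofibrantly generated and every nerve is fibrant. By Quillen's path object argument \cite[\S\S2.5--2.6]{BM03}, the transferred model structure exists provided that each diagonal in $\Str$ factors functorially as a weak equivalence followed by a fibration.

Let $\I$ be the contractible groupoid on two objects. For a crossed complex $A$, let $A^\I$ be the internal hom for the tensor product of crossed complexes. That tensor product makes $\crcom$ a monoidal model category \cite{AL20}, so $A\to A^\I\to A\times A$ is a weak equivalence followed by a fibration. The functor $A\mapsto A^\I$ preserves products. Applying it in each sort settles setting (a).

For (b) and (c) we adapt the usual path object for $2$-categories \cite{Lac02}. Since $\I$ is a cogroupoid, $A^\I\rightrightarrows A$ is a groupoid internal to $\crcom$, naturally in $A$ and compatibly with products. So any $P\in\Str$ is enriched in such internal groupoids.

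Define $P^\I$ as follows. Its colours are the unary operations $f\colon c\to c'$ of degree $0$ which are invertible in the homotopy category of $P$. For colours $f_i\colon c_i\to c_i'$ and $g\colon d\to d'$, put
\[
P^\I(\vec f\,;g)=P(\vec c\,;d)\times_{P(\vec c\,;d')}P(\vec c\,;d')^\I\times_{P(\vec c\,;d')}P(\vec c\,';d').
\]
Thus an operation is a triple $(o,o',\alpha)$, where $\alpha$ is a path from $g\circ o$ to $o'\circ(f_1,\dots,f_r)$. Its composite with triples $(p_i,p_i',\beta_i)$ has first entries $o\circ(p_i)$ and $o'\circ(p_i')$, and its path is $\alpha\circ(p_i)$ followed by $o'\circ(\beta_i)$. The operad axioms can be checked after applying $\crcom(B,-)$ for every $B$. They then become the usual laws for pasting squares in an operad enriched in groupoids.

Consider $P\to P^\I\to P\times P$, where the first map sends $c$ to $\id_c$. On operations, the first map has the form $A\to A^\I$, and the second is a base change of a fibration $A^\I\to A\times A$. It remains to treat homotopy categories.

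The displayed pullback is a homotopy pullback, so its components can be computed from fundamental groupoids. Hence the morphisms in the homotopy category of $P^\I$ are the isomorphism classes of squares commuting up to a specified $2$-cell in the homotopy $(2,1)$-category of $P$. Such a square $(o,o',\alpha)$ is invertible whenever $o$ and $o'$ are equivalences. So each colour $f\colon c\to c'$ is isomorphic to $\id_c$, and $P\to P^\I$ is essentially surjective. Moreover, a pair of equivalences $(o,o')$ out of $(c,c')$ lifts to an isomorphism from $f$ to $o'f\bar o$, where $\bar o$ is a homotopy inverse of $o$. So $P^\I\to P\times P$ is an isofibration on homotopy categories.
\end{proof}

\section{Conservativity without simplicity}\label{app:mean}

We show that Theorem \ref{thm:operads} does not extend to all theories. Let $T$ be the theory whose algebras are simplicial sets $X$ with a map $\Delta^1/\partial\Delta^1\to X$ and a binary operation $m$ satisfying $m(x,x)=x$ and $m(x,y)=m(y,x)$.

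\begin{theorem}
The theory $T$ is not simple, but its strictification functor is conservative.
\end{theorem}
\begin{proof}
Let $t$ be the vertex of the circle of constants in the initial algebra. This circle is not null-homotopic, as one sees by mapping to the simplicial vector space $\mathbb Q[\Delta^1/\partial\Delta^1]$ with $m(x,y)=(x+y)/2$. On the other hand, the identities for $m$ preserve the set of generators and constants occurring in a term, and a term in $y$ alone equals $y$. So $y$ is an isolated vertex of $F(y)$, and $Z_t$ is trivial. Hence $T$ is not simple.

For conservativity we begin with Eckmann's argument on spaces with a mean \cite{Eck54}. Let $X'\subset X$ be algebras and let $g\in\pi_1(X',v)$. Let $a$ lie in $\pi_1(X',v)$, or in $\pi_k(X,X',v)$ with $k\ge2$. In each of these groups put $f(b)=m_*(b,1)=m_*(1,b)$, so that $b=m_*(b,b)=f(b)^2$. Since $(g,1)$ fixes $(1,a)$, the element $f(g)$ fixes $f(a)$. Therefore $g$ fixes $a$.

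It follows that all fundamental groups are abelian and that the filtration of every CW algebra is admissible. Theorem \ref{thm:formula} thus applies, as does Lemma \ref{lem:squares} for $k\ge2$. This is all that the proof of Theorem \ref{thm:hurewicz} uses to show that \eqref{eq:unit} is $n$-cartesian for $n\ge2$. By the induction in Theorem \ref{thm:connectivity}, it now suffices to show that $G$ is $1$-connected whenever $\St G$ is.

By Theorem \ref{thm:formula}, a CW algebra $X$ has $\pi_0\St X=\pi_0X$ and $\pi_1(\St X,[v])=\pi_1(X,v)/H_v(X)$. Here $H_v(X)$ is generated by the transports to $v$ of loops in $X^0$. If $\St G$ is $1$-connected, then $G$ is bijective on components, and Lemma \ref{lem:cw} models it by a map $X\to Y$ with $X^0=Y^0$. A vertex joined to $v$ in $Y$ is already joined to $v$ in $X$, and transport is independent of the path because fundamental groups are abelian. So $H_v(X)\to H_v(Y)$ is surjective. The map of quotients is surjective by assumption, and hence so is $\pi_1(X,v)\to\pi_1(Y,v)$.
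\end{proof}

\end{document}
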